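\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Per}{Per}

\title[An Elementary Proof of the Scaling of Higher Order Laminates]{On an Elementary Proof of the Energy Scaling Law for Dirichlet Data of Arbitrary Lamination Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Motivated by nested microstructures in shape-memory alloys, R\"uland and Tribuzio studied a singularly perturbed $(n+1)$-well energy and showed that its infimum scales as $\epsilon^{2/(m+2)}$ when the Dirichlet datum is a laminate of order $m$. We give a short, self-contained proof of this theorem. The \emph{lower} bound is obtained by applying one $L^1$ inequality for finite differences at $m$ successive scales, without Fourier analysis. The \emph{upper} bound is obtained from an explicit recursion which composes one planar branching profile with itself, and whose energy is estimated by Fubini's theorem. With no extra work, the argument gives the scaling $\epsilon^{p/(m+p)}$ for all growth exponents $p\in[1,\infty)$ and all bounded Lipschitz domains.
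\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Twins within twins are a common feature of martensitic microstructures. A basic model for their cost consists of a finite set $K\subset\R^{n\times n}$ of wells, a deformation $u$ of a domain $\Omega\subset\R^n$, a phase indicator $\chi\in BV(\Omega;K)$ and the energy
\begin{align}\label{eq:energy}
E^{(p)}_\epsilon(u,\chi):=E^{(p)}_{el}(u,\chi)+\epsilon E_{surf}(\chi)
:=\int_\Omega|\nabla u-\chi|^p\,dx+\epsilon\sum_{A\in K}\|D\one_{\{\chi=A\}}\|_{TV(\Omega)}.
\end{align}
Given $F\in\R^{n\times n}$, one asks for the behaviour, as $\epsilon\to0$, of
\begin{align*}
E^{(p)}_\epsilon(F):=\inf_{\chi\in BV(\Omega;K)}\ \inf_{u\in\mathcal A_F}E^{(p)}_\epsilon(u,\chi),
\end{align*}
where
\begin{align*}
\mathcal A_F:=\{u\in W^{1,p}_{loc}(\R^n;\R^n):\ u(x)=Fx+b\text{ in }\R^n\setminus\Omega\text{ for some }b\in\R^n\}.
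\end{align*}
For a ``staircase'' of diagonal wells, R\"uland and Tribuzio \cite{RT23} proved that the answer depends only on the order of lamination of $F$ (see Definition \ref{defi:lam}). The purpose of this article is to give an elementary proof of both halves of their result.

\subsection{The $(n+1)$-well problem and its scaling law}

Let $n\ge2$ and $\nu_5,\dots,\nu_{n+1}\in(0,1)$. Let $K_{n+1}=\{A_1,\dots,A_{n+1}\}$ consist of the first $n+1$ matrices in the list
\begin{gather*}
A_1=\diag(1,0,0,\dots,0),\quad A_2=\diag(-1,-1,0,\dots,0),\quad A_3=\diag(-1,1,0,\dots,0),\\
A_4=\diag(0,0,1,0,\dots,0),\quad A_{j+1}=\diag(0,0,\nu_5,\dots,\nu_{j+1},1,0,\dots,0)\quad(4\le j\le n).
\end{gather*}
The main theorem of \cite{RT23} is the following. Its cases $n=2$ and $n=3$ are the three-well and four-well theorems of that article.

\begin{thm}[{\cite[Theorem 4]{RT23}}]\label{thm:RT}
Let $\Omega=(0,1)^n$, $K=K_{n+1}$, $m\in\{1,\dots,n\}$ and $F\in K^{(m)}\setminus K^{(m-1)}$. There are constants $0<c\le C$, depending on $F$ and $K$, such that
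\begin{align*}
c\epsilon^{\frac2{m+2}}\le E^{(2)}_\epsilon(F)\le C\epsilon^{\frac2{m+2}}\quad\text{for all }\epsilon\in(0,1).
\end{align*}
\end{thm}

For $m\geq 2$ the statement in \cite{RT23} is restricted to small $\epsilon$. We will not need this restriction.

\subsection{Normalized wells, general growth and general domains}

It is convenient to number the wells and the coordinates in the order in which they are laminated. Given $\lambda_1,\dots,\lambda_{n-1}\in(0,1)$, we set
\begin{align}\label{eq:wells}
B_0:=0,\qquad B_j:=\diag(\lambda_1,\dots,\lambda_{j-1},1,0,\dots,0)\quad(1\le j\le n).
\end{align}
Neither the exponent $2$ nor the shape of the cube plays a role in our argument, so we prove the following statement.

\begin{thm}\label{thm:main}
Let $n\ge2$ and $p\in[1,\infty)$, let $\Omega\subset\R^n$ be a bounded Lipschitz domain and let $K=\{B_0,\dots,B_n\}$. Let $m\in\{1,\dots,n\}$ and $F\in K^{(m)}\setminus K^{(m-1)}$. There are constants $0<c\le C$, depending on $F,K,p$ and $\Omega$, such that
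\begin{align*}
c\epsilon^{\frac p{m+p}}\le E^{(p)}_\epsilon(F)\le C\epsilon^{\frac p{m+p}}\quad\text{for all }\epsilon\in(0,1).
\end{align*}
\end{thm}

\subsection{Structure of the argument}

We describe the phases by nested sets $U_0\subset\dots\subset U_m=\Omega$. Both bounds involve the scales $r_j=r^{m-j}$, where $r\sim\epsilon^{1/(m+p)}$, and $r_j$ should be thought of as the width of $U_j$.
\begin{itemize}
\item The lower bound goes from fine to coarse scales. Suppose that the energy is much smaller than $r^p$ and that $U_{j-1},\dots,U_m$ are almost invariant under translations of length $r_{j-1}$. The triangle inequality then shows that $U_j,\dots,U_m$ are almost invariant under translations of length $r_j$. In the end, $\Omega$ would be almost invariant under a translation which moves it off itself.
\item The upper bound goes from coarse to fine scales. Each $U_j$ is the positivity set of a Lipschitz function $d_j$. One formula produces $d_{j-1}$ and the $j$-th component of $u$ from $d_j$. Apart from Lipschitz constants, the only quantity which is carried through the induction is the measure of $\{0<d_j<s\}$.
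\end{itemize}

\subsection{Relation to the literature}

The scaling $\epsilon^{2/3}$ and the branching mechanism are due to Kohn and M\"uller \cite{KM92,KM94}. Lorent \cite{L01} treated a second order datum in a discrete model with $p=1$.

The lower bound in \cite{RT23} builds on \cite{KW16,RT22}. It confines the Fourier transform of $\chi$ to ever shorter cones. For this it uses polynomial relations between the entries of $\chi$, the Marcinkiewicz multiplier theorem, transference and a commutator estimate, and it needs a separate argument at low frequencies. The Fourier approach was extended to other surface energies in \cite{RTTZ25}, where the normalization \eqref{eq:wells} appears with $\lambda_j=\frac12$, and to linearized elasticity and $p\ge2$ in \cite{MR25}. In work on the Tartar square, Machill \cite{M26} recently replaced cones by stripes and de la Vall\'ee Poussin kernels. This removes the multiplier theorem, but keeps the Fourier framework, the polynomial relations and the condition $p\ge2$. In physical space, Hofmann, Machill and R\"uland \cite{HMR26} obtained the lower bound for three wells, a second order datum and all $p\ge1$, with surface energy $\|D^2u\|_{TV}$. Following Lorent, they approximate $u$ on a grid and localize successively to stripes, rows and rectangles. We are not aware of an earlier proof in physical space for $m\ge3$.

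The idea of gaining one scale at a time from the nonlinear dependence between the entries of $\chi$ is that of \cite{RT22,RT23}. Lemma \ref{lem:shift} below takes the place of the cone and stripe reductions of \cite{RT23,M26}. It is an interpolation estimate in the spirit of \cite{KM94}, and finite differences have been used in rigidity estimates for martensite before, for instance by Capella and Otto \cite{CO12}. Our contribution is to run the iteration on $L^1$ moduli of continuity of sets. The nonlinear step, which is the difficult one in Fourier space, then becomes the pointwise inequality \eqref{eq:pointwise}.

The upper bound in \cite{RT23} is built cell by cell. Lower order constructions are fitted into boxes of varying aspect ratios and then sheared, and the outermost laminate requires a construction of its own. We keep only the classical planar period-doubling cell \cite{KM94,CC15}, in the form used in \cite[Lemma 3.1]{RT23}, and we prove what we need about it. Letting a pattern refine according to the distance from the boundary is also a known device; see \cite{BCDM00} for thin films and the recent work of Conti and Misiats \cite{CM26} for two variants of martensite in general domains. Averaging over translates of a periodic pattern is standard as well. What appears to be new is their combination into the closed recursion \eqref{eq:rec}, which treats all orders in the same way and needs no decomposition of the domain.

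Finally, the exponent $\frac{p}{n+p}$ was conjectured at the end of \cite[Section 7]{RT23}, for the surface energy $\|D^2u\|_{TV}$. Our lower bound carries over to that functional (Remark \ref{rmk:D2}). Our upper bound is proved only for \eqref{eq:energy}, which is the functional of Theorem \ref{thm:RT}.

\subsection{Outline of the article}
\begin{itemize}
\item Section \ref{sec:not} fixes the notation, reduces Theorem \ref{thm:RT} to Theorem \ref{thm:main} and introduces the sets $U_j$.
\item Section \ref{sec:lower} contains the proof of the lower bound.
\item Section \ref{sec:upper}, which is independent of Section \ref{sec:lower}, contains the proof of the upper bound.
\end{itemize}

\section{Notation and Auxiliary Results}\label{sec:not}

We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $F,K,p$ and $\Omega$. The norm of $L^1(\R^n)$ is $\|\cdot\|_1$, and $\Per$ denotes the perimeter in $\R^n$. For $f\in L^1(\R^n)$, $y\in\R^n$ and $h>0$ we set
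\begin{align*}
\Delta_yf:=f(\cdot+y)-f,\qquad \omega(f,h):=\max_{1\le i\le n}\ \sup_{|t|\le h}\|\Delta_{te_i}f\|_1 .
\end{align*}
We use the lower semicontinuity of the total variation under $L^1$ convergence and two textbook bounds for measurable sets $U\subset\Omega$ (see \cite[Chapter 3]{AFP}):
\begin{align}\label{eq:BV}
\omega(\one_U,h)\le h\Per(U),\qquad \Per(U)\le\|D\one_U\|_{TV(\Omega)}+\Per(\Omega).
\end{align}
Since $\Omega$ is bounded and Lipschitz, we also have
\begin{align}\label{eq:collar}
|\{x\in\Omega:\ \dist(x,\p\Omega)<s\}|\lesssim s\quad\text{for all }s>0.
\end{align}

\subsection{The wells and their lamination convex hull}

\begin{defi}\label{defi:lam}
Put $K^{(0)}:=K$. Let $K^{(k+1)}$ be the union of $K^{(k)}$ and all segments $[X,Y]$ with $X,Y\in K^{(k)}$ and $\rank(X-Y)=1$. A \emph{laminate of order $m$} is an element of $K^{(m)}\setminus K^{(m-1)}$.
\end{defi}

\begin{proof}[Reduction of Theorem \ref{thm:RT} to Theorem \ref{thm:main}]
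Let $\Pi$ be the permutation matrix which exchanges $e_1$ and $e_2$, and let $M=\diag(\frac12,\frac12,1,\dots,1)$. The affine bijection $T(X):=M\Pi(X-A_2)\Pi$ preserves rank-one connections, hence orders of lamination. It maps $A_2,A_3,A_1,A_4,\dots,A_{n+1}$ to $B_0,B_1,B_2,B_3,\dots,B_n$, with $\lambda_1=\lambda_2=\frac12$ and $\lambda_k=\nu_{k+2}$ for $k\ge3$. Replacing $u(x)$ by $M\Pi(u(\Pi x)-A_2\Pi x)$ and $\chi(x)$ by $T(\chi(\Pi x))$ gives a bijection between the competitors for $F$ and those for $T(F)$. It preserves $E_{surf}$ and multiplies $E^{(2)}_{el}$ by a factor in $[\frac14,1]$.
\end{proof}

From now on $K=\{B_0,\dots,B_n\}$. The laminates are listed in \cite{RT23}; we include the verification for completeness.

\begin{lem}\label{lem:hull}
For $1\le m\le n$, the laminates of order $m$ are the matrices
\begin{align}\label{eq:F}
F=\diag(\lambda_1,\dots,\lambda_{m-1},\lambda,0,\dots,0),\qquad\lambda\in(0,1).
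\end{align}
\end{lem}

\begin{proof}
Let $S_j:=\{\diag(\lambda_1,\dots,\lambda_{j-1},s,0,\dots,0):0\le s\le1\}$. Suppose that $X,Y\in S_1\cup\dots\cup S_n$ are rank-one connected, that is, they differ in exactly one entry. Let $j$ be the last position at which one of them, say $Y$, has a nonzero entry. Then $Y\in S_j$. Also $X\in S_j$, because either $X_{j,j}\ne0$, or $X$ agrees with $Y$ in all other entries. Thus every rank-one connection lies within a single $S_j$.

The set $K\cup S_1\cup\dots\cup S_k$ meets $S_{k+1}$ exactly in its two endpoints, and it meets $S_j$ only in $B_j$ if $j\ge k+2$. By induction on $k$, this set equals $K^{(k)}$, and the claim follows.
\end{proof}

\subsection{The phases as nested sets}

We fix $F$ as in \eqref{eq:F}. Translating and dilating $\Omega$ changes the two terms in \eqref{eq:energy} only by constant factors, so we assume that $\Omega\subset(0,1)^n$. Given $\chi$, we define
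\begin{align}\label{eq:U}
U_j:=\big\{x\in\Omega:\ \chi(x)\in\{B_0,\dots,B_j\}\big\}\quad(0\le j<m),\qquad U_m:=\Omega.
\end{align}
For $1\le j\le m$ we put
\begin{align*}
\theta_j:=1-F_{j,j}\in(0,1),\qquad g_j:=\theta_j\one_{U_j}-\one_{U_{j-1}}:\R^n\to\R.
\end{align*}
For $i,j\le m$, the $j$-th diagonal entry of $B_i-F$ equals $\theta_j-1$ if $i<j$, equals $\theta_j$ if $i=j$, and vanishes if $i>j$. Hence
\begin{align}\label{eq:chi}
\chi-F=\diag(g_1,\dots,g_m,0,\dots,0)\quad\text{wherever }\chi\in\{B_0,\dots,B_m\}.
\end{align}
The function $g_j$ takes three distinct values on the three sets $U_{j-1}$, $U_j\setminus U_{j-1}$ and $\R^n\setminus U_j$. Therefore, for every $y\in\R^n$,
\begin{align}\label{eq:pointwise}
|\Delta_y\one_{U_{j-1}}|+|\Delta_y\one_{U_j}|\lesssim|\Delta_yg_j|\quad\text{pointwise in }\R^n.
\end{align}
In both of the following sections, $r\in(0,1)$ is a parameter which is chosen at the end, and
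\begin{align*}
r_j:=r^{m-j}\quad(0\le j\le m),\qquad\text{so that }r_0=r^m,\quad r_{j-1}=r\,r_j,\quad r_m=1.
\end{align*}

\section{Finite Differences: Proof of the Lower Bound in Theorem \ref{thm:main}}\label{sec:lower}

\subsection{Motivation: The stress-free case}

Let $v:=u-Fx-b$, and suppose for a moment that $\nabla v_j=g_je_j$ holds exactly for all $j\le m$. Then $g_j$ depends only on $x_j$. For $1\le j<m$, the set $U_j$ can be read off from $g_j$ and also from $g_{j+1}$, so it is invariant under all translations. The set $U_m=\Omega$ can be read off from $g_m$, so it is invariant in the directions orthogonal to $e_m$, which is absurd. We now make these statements quantitative.

\subsection{A translation estimate}

\begin{lem}\label{lem:shift}
Let $w\in W^{1,1}(\R^n)$ and $g\in L^1(\R^n)$ satisfy $\|\nabla w-ge_k\|_1\le\delta$. Then, for all $i\ne k$, $t\in\R$ and $h>0$,
\begin{align*}
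\|\Delta_{te_i}g\|_1\le2\omega(g,h)+2\delta\Big(1+\frac{|t|}h\Big).
\end{align*}
\end{lem}

\begin{proof}
The difference quotient $q:=\frac1h\Delta_{he_k}w=\frac1h\int_0^h\p_kw(\cdot+se_k)\,ds$ satisfies $\|q-g\|_1\le\delta+\omega(g,h)$. Since differences commute,
\begin{align*}
\|\Delta_{te_i}q\|_1=\frac1h\|\Delta_{he_k}\Delta_{te_i}w\|_1\le\frac2h\|\Delta_{te_i}w\|_1\le\frac{2|t|}h\|\p_iw\|_1\le\frac{2|t|}h\delta.
\end{align*}
The claim follows from $\|\Delta_{te_i}g\|_1\le2\|q-g\|_1+\|\Delta_{te_i}q\|_1$.
\end{proof}

\subsection{Iteration over the scales}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Let $u\in\mathcal A_F$ and $\chi\in BV(\Omega;K)$. Put $\delta:=\int_\Omega|\nabla u-\chi|\,dx$ and $v:=u-Fx-b$, so that $v$ vanishes outside $\Omega$.

\emph{Step 1: The wells $B_{m+1},\dots,B_n$ are negligible.}
Suppose that $m<n$, and let $Z\subset\Omega$ be the set on which $\chi$ takes one of these values. The entry $\chi_{m+1,m+1}$ is bounded below by a positive constant on $Z$ and vanishes on $\Omega\setminus Z$. Moreover, $\p_{m+1}u_{m+1}=\p_{m+1}v_{m+1}$ has integral zero over $\Omega$. Hence
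\begin{align*}
|Z|\lesssim\int_\Omega(\chi_{m+1,m+1}-\p_{m+1}u_{m+1})\,dx\le\delta.
\end{align*}
If $m=n$, there are no such wells. In both cases \eqref{eq:chi} gives
\begin{align}\label{eq:delta}
\|\nabla v_k-g_ke_k\|_1\lesssim\delta\quad(1\le k\le m).
\end{align}

\emph{Step 2: Passing from $r_{j-1}$ to $r_j$.}
Define
\begin{align*}
\sigma_j:=\max_{j\le k\le m}\omega(\one_{U_k},r_j)\quad(0\le j<m).
\end{align*}
By \eqref{eq:BV}, we have $\sigma_0\lesssim r^mE_{surf}(\chi)+r$. Let $1\le j\le k\le m$. The definition of $g_k$ gives $\omega(g_k,r_{j-1})\le2\sigma_{j-1}$. Thus \eqref{eq:pointwise}, \eqref{eq:delta} and Lemma \ref{lem:shift} with $h=r_{j-1}$ yield
\begin{align}\label{eq:step}
\|\Delta_{te_i}\one_{U_{k-1}}\|_1+\|\Delta_{te_i}\one_{U_k}\|_1\lesssim\sigma_{j-1}+\frac\delta r\quad\text{for }i\ne k,\ |t|\le r_j.
\end{align}
If $j\le k<m$, this controls the translates of $U_k$ in all coordinate directions: for $i\ne k$ we use \eqref{eq:step} as it stands, and for $i=k$ we use it with $k+1$ in place of $k$. For $U_m=\Omega$ and $j<m$, we have $\omega(\one_\Omega,r_j)\lesssim r$ by \eqref{eq:BV}. Consequently,
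\begin{align*}
\sigma_j\lesssim\sigma_{j-1}+\frac\delta r+r\quad(1\le j<m).
\end{align*}

\emph{Step 3: Conclusion.}
Since $n\ge2$, there is an index $i\ne m$. The sets $\Omega$ and $\Omega-e_i$ are disjoint. Applying \eqref{eq:step} with $j=k=m$ and $t=1$, and then the bounds on $\sigma_{m-1},\dots,\sigma_0$, we obtain
\begin{align*}
2|\Omega|=\|\Delta_{e_i}\one_\Omega\|_1\lesssim\sigma_{m-1}+\frac\delta r\lesssim r^mE_{surf}(\chi)+\frac\delta r+r.
\end{align*}
Choose $r=c_0\epsilon^{\frac1{m+p}}$, where the constant $c_0\in(0,1)$ is so small that the last term can be absorbed into the left-hand side. Then $E_{surf}(\chi)\gtrsim r^{-m}$ or $\delta\gtrsim r$. As $E^{(p)}_{el}(u,\chi)\ge\delta^p$ by H\"older's inequality,
\[
E^{(p)}_\epsilon(u,\chi)\gtrsim\min\{\epsilon r^{-m},r^p\}\gtrsim\epsilon^{\frac p{m+p}}.\qedhere
\]
\end{proof}

\begin{rmk}\label{rmk:D2}
The same lower bound holds for $\int_\Omega\dist^p(\nabla u,K)\,dx+\epsilon\|D^2u\|_{TV(\Omega)}$, by a standard comparison (cf.\ \cite{RTTZ25}). Let $3\eta$ be the least distance between two wells. For $1\le i\le n$, the coarea formula provides $t_i\in(\frac\eta2,\eta)$ such that the perimeter of $\{|\nabla u-B_i|<t_i\}$ in $\Omega$ is $\lesssim\|D^2u\|_{TV(\Omega)}$. Put $\chi=B_i$ on this set, and $\chi=B_0$ on the rest of $\Omega$. Then $|\nabla u-\chi|\lesssim\dist(\nabla u,K)$ and $E_{surf}(\chi)\lesssim\|D^2u\|_{TV(\Omega)}$. For $n=m=2$ this recovers the bound of \cite[Theorem 1.1]{HMR26}, apart from the explicit constant given there.
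\end{rmk}

\section{Iterated Branching: Proof of the Upper Bound in Theorem \ref{thm:main}}\label{sec:upper}

\subsection{A planar auxiliary construction}

We need a laminate in a variable $t$ whose period is comparable to a continuous parameter $\ell$. It is provided by the usual period-doubling pattern.

\begin{lem}\label{lem:profile}
Let $\theta\in(0,1)$. There are an open set $G\subset\R\times(0,\infty)$ and a function $\Phi:\R\times(0,\infty)\to\R$ with the following properties.
\begin{itemize}
\item[(i)] For each $\ell$, the function $\Phi(\cdot,\ell)$ is continuous and piecewise affine, and $\p_t\Phi=\one_G-\theta$ outside a discrete set of values of $t$.
\item[(ii)] $0\le\Phi(t,\ell)\le\ell$ and $|\Phi(t,\ell)-\Phi(t,\ell')|\le2|\ell-\ell'|$ for all $t,\ell,\ell'$.
\item[(iii)] Let $\rho:=\dist(\cdot,\R^2\setminus G)$. There is an absolute constant $C$ such that, for all intervals $J$ of length one, all $\ell\in(0,1]$ and all $s>0$,
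\begin{align*}
|\{t\in J:\ 0<\rho(t,\ell)<s\}|\le C\frac s\ell.
\end{align*}
\end{itemize}
\end{lem}

\begin{proof}
For $h\in\{2^k:k\in\Z\}$ and $h\le\ell\le2h$, consider the points
\begin{align*}
\tau_0=0,\qquad\tau_1=\theta\ell,\qquad\tau_2=\theta\ell+(1-\theta)h,\qquad\tau_3=(1+\theta)h.
\end{align*}
They satisfy $\tau_0<\tau_1<\tau_2\le\tau_3<2h$. Put $I(\ell):=\big((\tau_0,\tau_1)\cup(\tau_2,\tau_3)\big)+2h\Z$. Both for $\ell=h$ and for $\ell=2h$ this set equals $(0,\theta\ell)+\ell\Z$, so $I(\ell)$ is well defined for all $\ell>0$. Define
\begin{align*}
G:=\{(t,\ell):\ t\in I(\ell)\},\qquad\Phi(t,\ell):=\int_0^t(\one_{I(\ell)}(t')-\theta)\,dt'.
\end{align*}
Let $\Sigma$ be the union, over all $h$ and $i$, of the segments $\{(t,\ell):h\le\ell\le2h,\ t\in\tau_i+2h\Z\}$. It is disjoint from $G$. Away from $\Sigma$, the function $\one_G$ is locally constant in each closed strip $\{h\le\ell\le2h\}$, and hence in $\{\ell>0\}$. Thus $G$ is open and $\p G\cap\{\ell>0\}\subset\Sigma$.

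Property (i) is clear. With $\kappa=\theta(1-\theta)$, the values of $\Phi(\cdot,\ell)$ at $\tau_0,\tau_1,\tau_2,\tau_3,2h$ are $0,\kappa\ell,\kappa(\ell-h),\kappa h,0$. So $\Phi(\cdot,\ell)$ is $2h$-periodic with values in $[0,\ell]$. For $\ell,\ell'\in[h,2h]$, the sets $I(\ell)$ and $I(\ell')$ differ in measure at most $2|\ell-\ell'|$ per period. This proves (ii) within one strip, and the triangle inequality gives the general case.

In (iii) we may assume that $s<\frac\ell2$. If $0<\rho(t,\ell)<s$, then $(t,\ell)$ is within distance $s$ of a segment of $\Sigma$ with $\frac\ell4<h<\frac{3\ell}2$. There are at most three such values of $h$. For fixed $h$, each $\tau_i$ extends to an affine function of $\ell$ with slope $0$ or $\theta$. Hence $t$ is within distance $2s$ of one of at most twelve progressions $\tau_i(\ell)+2h\Z$. Each of them has spacing larger than $\frac\ell2$, and (iii) follows.
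\end{proof}

\subsection{The $m$-th order construction}

Let $G_j,\Phi_j,\rho_j$ be given by Lemma \ref{lem:profile} with $\theta=\theta_j$, and put $\alpha:=\frac p{p+1}$. The construction depends on a vector of shifts $a\in(0,1)^m$. Starting from $d_m(x):=\dist(x,\R^n\setminus\Omega)$, we define functions of $x\in\R^n$ for $j=m,m-1,\dots,1$ by
\begin{align}\label{eq:rec}
\begin{split}
\ell_j&:=r_{j-1}\max\{z_j,r^{p+1}\}^\alpha,\qquad\text{where }z_j:=d_j/r_j,\\
v_j&:=-\min\{d_j,\ \Phi_j(x_j+a_j,\ell_j)\},\\
d_{j-1}&:=\min\{d_j,\ \rho_j(x_j+a_j,\ell_j)\}.
\end{split}
\end{align}
In words, the set $\{d_j>0\}$ is filled with a laminate in direction $e_j$ whose local period, of order $\ell_j$, decreases towards the boundary of that set. One of its two phases is $\{d_{j-1}>0\}$, which is filled in the next step.

The sets $U_j:=\{d_j>0\}$ are nested, with $U_m=\Omega$, and $v_j$ vanishes outside $U_j$. Our competitor is
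\begin{align}\label{eq:comp}
u(x):=Fx+(v_1,\dots,v_m,0,\dots,0)(x),\qquad
\chi:=\begin{cases}B_0&\text{on }U_0,\\ B_j&\text{on }U_j\setminus U_{j-1},\ 1\le j\le m.\end{cases}
\end{align}
This is consistent with \eqref{eq:U}. We estimate the energy on average over $a$, and write $\mu$ for the Lebesgue measure in the variables $(x,a)\in\Omega\times(0,1)^m$. Its total mass is at most one.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
\emph{Step 1: Pointwise bounds.}
On the open set $\{z_j>r^{p+1}\}$ we have
\begin{align}\label{eq:ell}
\frac{\ell_j}{d_j}=rz_j^{-\frac1{p+1}}<1,\qquad\nabla\ell_j=\alpha\,rz_j^{-\frac1{p+1}}\nabla d_j,
\end{align}
and elsewhere $\ell_j=r_{j-1}r^p$. Hence $0<\ell_j\le1$, and $\ell_j$ is a $1$-Lipschitz function of $d_j$. By induction, all $d_j,\ell_j,v_j$ are Lipschitz in $(x,a)$, with constants depending only on $m$. In particular $u\in\mathcal A_F$. We claim that
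\begin{align}\label{eq:error}
|\nabla v_j-g_je_j|\lesssim rz_j^{-\frac1{p+1}}\quad\mu\text{-a.e. on }\{d_j>0\}.
\end{align}
Where $0<z_j\le r^{p+1}$, the left-hand side is bounded and the right-hand side is at least one. Where $z_j>r^{p+1}$, we have $\Phi_j\le\ell_j<d_j$, and therefore
\begin{align*}
v_j=-\Phi_j(x_j+a_j,\ell_j),\qquad g_j=\theta_j-\one_{G_j}(x_j+a_j,\ell_j).
\end{align*}
Note that $d_j$ and $\ell_j$ do not depend on $a_j$. So, for each $x$, the number $x_j+a_j$ avoids the discrete set in Lemma \ref{lem:profile}(i) for almost every $a_j$. Varying the two arguments of $\Phi_j$ one after the other, we infer from (i) and (ii) that $|\nabla v_j-g_je_j|\le2|\nabla\ell_j|$ holds $\mu$-a.e. on $\{z_j>r^{p+1}\}$. Together with \eqref{eq:ell}, this proves \eqref{eq:error}.

\emph{Step 2: The distribution of $d_j$.}
We show by downward induction on $j=m,\dots,0$ that
\begin{align}\label{eq:tube}
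\mu(\{0<d_j<s\})\lesssim\frac s{r_j}\quad\text{for all }s>0.
\end{align}
For $j=m$ this is \eqref{eq:collar}. Assume \eqref{eq:tube} for some $j\ge1$. Since $\alpha<1$, it implies
\begin{align}\label{eq:moment}
\int_{\{d_j>0\}}z_j^{-\alpha}\,d\mu\le1+\int_1^\infty\mu(\{0<z_j<t^{-1/\alpha}\})\,dt\lesssim1+\int_1^\infty t^{-1/\alpha}\,dt\lesssim1.
\end{align}
If $0<d_{j-1}<s$, then either $0<d_j<s$, or $d_j>0$ and $0<\rho_j(x_j+a_j,\ell_j)<s$. To measure the second set, we integrate first in $a_j$, on which $d_j$ and $\ell_j$ do not depend, and apply Lemma \ref{lem:profile}(iii). As $\ell_j\ge r_{j-1}z_j^\alpha$, this gives
\begin{align*}
\mu(\{0<d_{j-1}<s\})\lesssim\frac s{r_j}+\int_{\{d_j>0\}}\frac s{\ell_j}\,d\mu\le\frac s{r_j}+\frac s{r_{j-1}}\int_{\{d_j>0\}}z_j^{-\alpha}\,d\mu\lesssim\frac s{r_{j-1}}.
\end{align*}
This closes the induction. In particular, \eqref{eq:moment} holds for $1\le j\le m$.

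\emph{Step 3: Conclusion.}
On $\{d_j=0\}$, both $\nabla v_j$ and $g_j$ vanish almost everywhere. Thus \eqref{eq:chi}, \eqref{eq:error} and \eqref{eq:moment} yield
\begin{align}\label{eq:el}
\int_{(0,1)^m}E^{(p)}_{el}(u,\chi)\,da\lesssim r^p\sum_{j=1}^m\int_{\{d_j>0\}}z_j^{-\alpha}\,d\mu\lesssim r^p.
\end{align}
For fixed $a$, the Lipschitz functions $\min\{kd_j,1\}$ converge to $\one_{U_j}$ in $L^1(\R^n)$ as the integer $k$ tends to infinity. By lower semicontinuity and $|\nabla d_j|\lesssim1$,
\begin{align*}
\Per(U_j)\lesssim P_j(a):=\liminf_{k\to\infty}k\,\big|\{x:\ 0<d_j(x)<\tfrac1k\}\big|.
\end{align*}
Hence $E_{surf}(\chi)\lesssim\sum_{j=0}^mP_j(a)$. Fatou's lemma and \eqref{eq:tube} show that
\begin{align}\label{eq:surf}
\int_{(0,1)^m}P_j(a)\,da\lesssim\frac1{r_j}\le r^{-m}.
\end{align}
By \eqref{eq:el} and \eqref{eq:surf}, there is a shift $a$ for which the pair \eqref{eq:comp} satisfies $\chi\in BV(\Omega;K)$ and
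\begin{align*}
E^{(p)}_\epsilon(u,\chi)\lesssim r^p+\epsilon r^{-m}.
\end{align*}
The choice $r=\epsilon^{\frac1{m+p}}$ completes the proof of Theorem \ref{thm:main}, and with it that of Theorem \ref{thm:RT}.
\end{proof}

\end{document}
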